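\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage{parskip}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kalg}{\mathfrak{k}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\pp}{\mathfrak{p}^{+}}
\newcommand{\pmns}{\mathfrak{p}^{-}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ad}{\operatorname{ad}}
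\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title[Higher commuting varieties via tangent spaces]
{Dimensions of higher commuting varieties of symmetric pairs
via tangent spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g=\kalg\oplus\p$ be a complex simple Hermitian symmetric pair of
rank $\ell$, with $\dim\p=2d$. Pattanayak showed that, for $r\ge2$, the
varieties of commuting $r$-tuples satisfy
\[
 \dim C_r(\N(\p))=rd,\qquad
 \dim C_r(\p)=\max\{rd,\,2d+(r-1)\ell\},
\]
and described their largest components. We give a short proof of this
theorem and of the accompanying universal bound for nilpotent tuples.
It consists of one tangent space estimate and one trace computation.
No reduction to Levi subalgebras is made, and neither symmetric pairs
nor root systems have to be classified. The upper bound for
$\dim C_r(\p)$ is obtained for every symmetric pair whose restricted
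root system is irreducible.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An involution $\theta$ of a complex semisimple Lie algebra $\g$ splits
it into eigenspaces $\kalg$ and $\p$, with eigenvalues $+1$ and $-1$.
Write $\N(\p)$ for the cone of nilpotent elements of $\p$. The higher
commuting varieties of the symmetric pair $(\g,\kalg)$ are the reduced
varieties
\[
\begin{gathered}
 C_r(\p)=\{(x_1,\ldots,x_r)\in\p^r:[x_i,x_j]=0\text{ for all }i,j\},\\
 C_r(\N(\p))=C_r(\p)\cap\N(\p)^r.
\end{gathered}
\]
Both carry an action of $K$, the connected subgroup of the adjoint
group with Lie algebra $\kalg$. We fix a Cartan subspace
$\fa\subseteq\p$, denote the Killing form by $B$, and put
\[
 D=\dim\p,\qquad \ell=\dim\fa,\qquad \T_r=\overline{K\cdot\fa^r}.
\]

For $r=2$ the dimensions have long been known. Richardson
\cite{Richardson} proved that the commuting pairs in a semisimple Lie
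algebra form an irreducible variety, and Premet \cite{Premet} found the
components of its nilpotent analogue. For symmetric pairs, $\T_2$ is
the only component of $C_2(\p)$ of the largest dimension $D+\ell$
\cite{Panyushev,SabourinYu}, and $\dim C_2(\N(\p))=D$ by Bulois
\cite[Proposition~1.5]{Bulois}. For longer tuples, Levy, Ngo and
\v{S}ivic \cite{LNS} computed the dimensions for $\mathfrak{gl}_n$ with
$n\ge4$ and $r\ge7$.

The subject of this paper is the following two results, which are due to
Pattanayak \cite[Theorems~A and~B]{Pattanayak}. In the first, $\p^r$ is
viewed as $\p\otimes\C^r$, and isotropy refers to the tangent spaces at
smooth points.

\begin{theoremA}
Let $(\g,\kalg)$ be any complex semisimple symmetric pair and let
$r\ge2$. Then $\dim C_r(\N(\p))\le\lfloor rD/2\rfloor$. Moreover, each
irreducible component of $C_r(\N(\p))$ is isotropic for
$B|_\p\otimes J$, whatever the choice of $J\in\Lambda^2(\C^r)^*$.
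\end{theoremA}

The pair is called \emph{Hermitian} if there is a $\Z$-grading
$\g=\pmns\oplus\kalg\oplus\pp$, in degrees $-1,0,1$, with
$\p=\pmns\oplus\pp$.

\begin{theoremB}
Suppose that $(\g,\kalg)$ is Hermitian, with $\g$ simple and $\p\ne0$.
Let $d=\dim\pp$ and $r\ge2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item One has $\dim C_r(\N(\p))=rd$. The spaces $(\pp)^r$ and
$(\pmns)^r$ are two different irreducible components of this
dimension, and there is no other when $r\ge3$.
\item One has $\dim C_r(\p)=\max\{rd,\,2d+(r-1)\ell\}$. The varieties
$(\pp)^r$, $(\pmns)^r$ and $\T_r$ have dimensions $rd$, $rd$ and
$2d+(r-1)\ell$. Those which reach the maximum are exactly the
maximal-dimensional irreducible components of $C_r(\p)$.
\end{enumerate}
\end{theoremB}

In \cite{Pattanayak}, the nilpotent dimension statements are deduced from
Bulois's theorem by an inequality for coordinate projections. Most of
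the work goes into Theorem~B(ii). There $C_r(\p)$ is covered by families
attached to $\p$-Levi subalgebras, and Theorem~A is applied to the
smaller symmetric pair of each family. The resulting bounds are compared
using the table of Hermitian root multiplicities and an optimisation
over Dynkin subdiagrams of types $C$ and $BC$. The pair
$(\mathfrak{sp}_4,\mathfrak{gl}_2)$ needs a separate check.

We prove both theorems in full from two observations. First, let $Z$ be
an irreducible component and $Y$ its image under the first projection.
If $(x,x_2,\ldots,x_r)\in Z$, then the lines $x+\C x_i$ lie in $Y$. So
all the $x_i$ belong to one vector space $A$, the centraliser of $x$ in
$T_xY$, and
\[
 \dim Z\le\dim Y+(r-1)\dim A.
\]
The sum and the difference of $\dim Y$ and $\dim A$ are easy to estimate.
Second, the orthogonal projections onto the roots of an irreducible root
system add up to a scalar. Taking a trace converts the estimate into
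\begin{equation}\label{eq:convex}
 \dim Z\le\Bigl(1-\frac c\ell\Bigr)\frac{rD}2
          +\frac c\ell\,\bigl(D+(r-1)\ell\bigr),
\end{equation}
where $c\in\{0,\ldots,\ell\}$ is attached to $Z$. Nilpotent components
have $c=0$, and $\T_r$ has $c=\ell$. The right side is a weighted mean
of the two numbers in Theorem~B(ii), which explains why only these two
compete. The Hermitian hypothesis plays no part in \eqref{eq:convex}; it
serves only to identify the nilpotent components of dimension $rD/2$.

The use of the $\GL_r$-action to confine the remaining entries of a tuple
is familiar from \cite[Proposition~2.1]{Premet} and
\cite[Lemma~1.8]{Bulois}. The closest precedent for our estimate is
\cite[\S2.1]{LNS}. For a nilpotent $e$ in a classical Lie algebra, that
paper bounds the set of $y$ commuting with $e$ for which $\C e+\C y$ lies
in the orbit closure of $e$. We replace this set by a linear space, and
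do not require nilpotence. The identity for projections onto roots is
classical for equal multiplicities; see
\cite[Chapter~V, \S6.2]{Bourbaki}. None of these results on commuting
varieties is assumed below. Apart from textbook material, we use only the
structure theory recalled in Section~\ref{sec:prelim}, on which
\cite{Pattanayak} also rests.

Section~\ref{sec:universal} contains the tangent space estimate and the
proof of Theorem~A. The two parts of Theorem~B are proved in
Sections~\ref{sec:hermitian} and~\ref{sec:full}.
Section~\ref{sec:examples}, which is not needed for the proofs, relates
our bounds to those of \cite{Pattanayak} and gives two examples.

\section{Preliminaries on symmetric pairs}\label{sec:prelim}

We state the standard facts to be used and attach two integers to each
element of $\p$. From now on $r\ge2$.

\subsection{Orbits and restricted roots}

Let $\p^x$ be the centraliser in $\p$ of $x\in\p$. The form $B$ is
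nondegenerate on $\kalg$ and on $\p$, and $B([a,x],y)=B(a,[x,y])$.
Hence $\p^x$ is the orthogonal space in $\p$ of
$[\kalg,x]=T_x(K\cdot x)$, and
\begin{equation}\label{eq:orbit}
 \dim K\cdot x+\dim\p^x=D.
\end{equation}
The following facts are classical; see
\cite{Helgason,KostantRallis,Vinberg}.
\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=*]
\item\label{F1} The nonzero weights of $\fa$ on $\g$ form a root system
$\Sigma$, possibly nonreduced, which spans $\fa^*$. The multiplicities
$m_\alpha=\dim\g_\alpha$ are invariant under its Weyl group $W$. The
centraliser of $\fa$ in $\p$ is $\fa$. If $\g$ is simple and $\p\ne0$,
then $\Sigma$ is irreducible.
\item\label{F2} The semisimple part $x_s$ of any $x\in\p$ lies in $\p$,
and $K\cdot x_s$ meets $\fa$ in a single $W$-orbit. The resulting map
$\chi\colon\p\to\fa/W$ is a morphism, namely the invariant-theoretic
quotient by $K$. Each fibre of $\chi$, in particular $\N(\p)$, is a
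finite union of $K$-orbits.
\end{enumerate}

Choose positive roots $\Sigma^+$. Since $\theta$ exchanges $\g_\alpha$
and $\g_{-\alpha}$, the space
$\p_\alpha=\p\cap(\g_\alpha\oplus\g_{-\alpha})$ has dimension
$m_\alpha$, and
\begin{equation}\label{eq:centraliser}
 \p^s=\fa\oplus\bigoplus_{\alpha\in\Sigma^+,\ \alpha(s)=0}\p_\alpha
 \qquad(s\in\fa).
\end{equation}
The case $s=0$ gives $\sum_{\alpha\in\Sigma^+}m_\alpha=D-\ell$.

\subsection{Two numerical invariants}\label{subsec:invariants}

For $s\in\fa$, set
\[
 c(s)=\dim\bigcap_{\alpha(s)=0}\ker\alpha,\qquad
 m(s)=\sum_{\alpha\in\Sigma^+,\ \alpha(s)\ne0}m_\alpha,
\]
the empty intersection being $\fa$. Both functions are $W$-invariant, so
they extend through $\chi$ to all $x\in\p$. By \eqref{eq:orbit} and
\eqref{eq:centraliser} we have $m(x)=\dim[\kalg,x_s]$. Also, $c(x)=0$
exactly when $x$ is nilpotent, and then $m(x)=0$.

The set $\{s\in\fa:c(s)\le j\}$ is the union of those intersections of
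root hyperplanes which have dimension at most $j$. Its image in $\fa/W$
is therefore closed and of dimension at most $j$. In particular,
$\{x\in\p:c(x)\le j\}$ is closed in $\p$.

\section{The tangent space estimate and the universal bound}
\label{sec:universal}

In this section the symmetric pair is arbitrary, and $Z$ is an
irreducible component of either $C_r(\p)$ or $C_r(\N(\p))$.

The group $K\times\GL_r$ acts on $\p\otimes\C^r$. It preserves both
varieties, since linear combinations of commuting nilpotent elements are
nilpotent. Being connected, it preserves $Z$. As $Z$ is closed, it is
then mapped into itself by every $r\times r$ matrix. It follows that the
image of $Z$ under the first projection is the closed set
\[
 Y=\{y\in\p:(y,0,\ldots,0)\in Z\},
\]
which is irreducible and $K$-stable, and that
\begin{equation}\label{eq:span}
 \C x_1+\cdots+\C x_r\subseteq Y
 \qquad\text{for all }(x_1,\ldots,x_r)\in Z.
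\end{equation}
Fix a smooth point $x$ of $Y$ at which $\dim K\cdot x$ and $c(x)$ take
their largest values on $Y$. This is possible because each of the three
conditions defines a nonempty open subset of $Y$. Put
\[
 c=c(x),\qquad m=m(x),\qquad A=T_xY\cap\p^x.
\]

\begin{lemma}\label{lem:tangent}
With this notation:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the fibre of $Z\to Y$ over $x$ is contained in
$\{x\}\times A^{r-1}$;
\item $\dim Y+\dim A\le D+c$;
\item $\dim Y-\dim A\ge m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $(x,x_2,\ldots,x_r)\in Z$. Each $x_i$ commutes with $x$. By
\eqref{eq:span} the line $x+\C x_i$ lies in $Y$, so $x_i\in T_xY$.

(ii) By \S\ref{subsec:invariants} and the choice of $x$, the closure of
$\chi(Y)$ has dimension at most $c$. By \ref{F2}, every fibre of
$\chi|_Y$ is a finite union of orbits, each of dimension at most
$\dim K\cdot x$. Thus $\dim Y\le\dim K\cdot x+c$. Now add the inequality
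$\dim A\le\dim\p^x$ and use \eqref{eq:orbit}.

(iii) The semisimple part of $\ad x$ is $\ad x_s$, so $\ad x$ acts
invertibly on
\[
 [\g,x_s]=[\p,x_s]\oplus[\kalg,x_s].
\]
The summands are the intersections of this space with $\kalg$ and $\p$,
so $\ad x$ interchanges them. Hence $[\kalg,x_s]$ is contained in
$[\kalg,x]\subseteq T_xY$ and meets $\p^x$ only in zero. Therefore
$A\oplus[\kalg,x_s]\subseteq T_xY$. Since $x$ is a smooth point, this
gives $\dim A+m\le\dim Y$.
\end{proof}

Every fibre of $Z\to Y$ has dimension at least $\dim Z-\dim Y$. The lemma
therefore yields our basic estimate:
\begin{equation}\label{eq:basic}
\begin{aligned}
 \dim Z&\le\dim Y+(r-1)\dim A\\
 &=\frac r2\,(\dim Y+\dim A)-\frac{r-2}2\,(\dim Y-\dim A)\\
 &\le\frac r2\,(D+c)-\frac{r-2}2\,m.
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:universal}
Each irreducible component $Z$ of $C_r(\N(\p))$ satisfies
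$\dim Z\le rD/2$. If $r\ge3$ and equality holds, then $Z=A^r$ for a
$K$-stable subspace $A\subseteq\p$ of dimension $D/2$.
\end{theorem}

\begin{proof}
Here $c=m=0$, so the bound is \eqref{eq:basic}. For $r\ge3$, equality
forces $\dim Y=\dim A=D/2$. The fibre over $x$ is then a closed subset of
$\{x\}\times A^{r-1}$ of dimension at least $(r-1)\dim A$, so it is the
whole set. By \eqref{eq:span} we get $A\subseteq Y$, and hence $A=Y$,
which is $K$-stable. Finally $Z\subseteq Y^r=A^r$, and the dimensions
agree.
\end{proof}

To complete Theorem~A we check isotropy. This is the usual computation
for the conormal bundle of an orbit, which appears in terms of one-forms
in \cite[Proposition~4.4]{Pattanayak}.

\begin{proposition}\label{prop:isotropy}
All the forms $B|_\p\otimes J$, $J\in\Lambda^2(\C^r)^*$, vanish on the
smooth locus of each irreducible component $Z$ of $C_r(\N(\p))$.
\end{proposition}

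\begin{proof}
Since $Z$ is stable under permutation of the entries, it is enough to
show that $B(u_1,v_2)=B(v_1,u_2)$ for all $u,v\in T_zZ$, where $z$ runs
through a dense set of smooth points. By \ref{F2}, $Y$ has an open
$K$-orbit; take $z=(x_1,\ldots,x_r)$ with $x_1$ in this orbit. Then
$u_1=[x_1,a]$ and $v_1=[x_1,b]$ for some $a,b\in\kalg$. Differentiating
$[x_1,x_2]=0$ gives $[x_1,v_2]=[x_2,v_1]$, so
\[
 B(u_1,v_2)=-B(a,[x_1,v_2])=-B\bigl(a,(\ad x_2)(\ad x_1)b\bigr).
\]
The same formula with $a$ and $b$ exchanged gives $B(v_1,u_2)$. The two
values agree, because a product of two commuting skew-adjoint operators
is self-adjoint.
\end{proof}

\section{The Hermitian nilpotent variety}\label{sec:hermitian}

Let the pair be as in Theorem~B. For reasons of degree, $\pp$ and $\pmns$
are abelian, consist of nilpotent elements, and are dual under $B$; in
particular $D=2d$. To apply Theorem~\ref{thm:universal} we need the
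following well-known fact.

\begin{lemma}\label{lem:submodules}
The only $K$-stable subspaces of $\p$ are $0$, $\pp$, $\pmns$ and $\p$.
\end{lemma}

\begin{proof}
The degree derivation of $\g$ is $\ad\xi$ for some $\xi\in\kalg$, so a
$K$-stable subspace is the sum of its intersections with $\pp$ and
$\pmns$. A nonzero $K$-stable $U\subseteq\pp$ is stable under
$\kalg\oplus\pp$. By the Poincar\'e--Birkhoff--Witt theorem, it generates
the ideal $U+[\pmns,U]+[\pmns,[\pmns,U]]$. This ideal is $\g$, and its
part of degree one is $U$. Thus $U=\pp$. The same argument applies to
$\pmns$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{B(i)}]
The variety $C_r(\N(\p))$ contains the two distinct linear spaces
$(\pp)^r$ and $(\pmns)^r$, of dimension $rd=rD/2$. By
Theorem~\ref{thm:universal} they are components of maximal dimension.
For $r\ge3$, the same theorem shows that any such component is $A^r$ with
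$A$ a $K$-stable subspace of dimension $d$. By
Lemma~\ref{lem:submodules}, $A$ is $\pp$ or $\pmns$.
\end{proof}

\section{The full commuting variety}\label{sec:full}

In this section we assume only that $\Sigma$ is irreducible, and we write
\[
 L=\frac{rD}2,\qquad S=D+(r-1)\ell.
\]

\subsection{A trace inequality for restricted roots}

To use \eqref{eq:basic} when $c>0$, we bound $m$ from below in terms of
$c$.

\begin{lemma}\label{lem:trace}
Every $s\in\fa$ satisfies $m(s)\ge c(s)(D-\ell)/\ell$. The inequality is
strict if $0<c(s)<\ell$.
\end{lemma}

\begin{proof}
Give the real span of $\Sigma$ a $W$-invariant inner product, and let
$P_\alpha$ be the orthogonal projection onto $\R\alpha$. The self-adjoint
operator
$\sum_{\alpha\in\Sigma^+}m_\alpha P_\alpha
=\frac12\sum_{\alpha\in\Sigma}m_\alpha P_\alpha$
commutes with $W$, which acts irreducibly. It is therefore a scalar, and
its trace is $D-\ell$. Thus
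\[
 \sum_{\alpha\in\Sigma^+}m_\alpha P_\alpha
 =\frac{D-\ell}{\ell}\,\mathrm{id}.
\]
Let $U$ be the real span of the roots vanishing at $s$, and let $P$ be
the orthogonal projection onto $U^\perp$, a space of dimension $c(s)$.
Multiplying by $P$ and taking traces gives
\[
 \frac{D-\ell}{\ell}\,c(s)
 =\sum_{\alpha\in\Sigma^+,\ \alpha(s)\ne0}
    m_\alpha\frac{|P\alpha|^2}{|\alpha|^2}
 \le m(s).
\]
If equality holds, every root lies in $U$ or in $U^\perp$. Since $\Sigma$
is irreducible, one of these two spaces is then zero.
\end{proof}

\subsection{Dimension and maximal-dimensional components}

We first recall the standard description of $\T_r$ by regular semisimple
first entries.

\begin{lemma}\label{lem:cartan}
The irreducible subvariety $\T_r$ of $C_r(\p)$ has dimension $S$. It
contains every tuple in $C_r(\p)$ whose first entry $y$ has $c(y)=\ell$.
\end{lemma}

\begin{proof}
If $c(y)=\ell$, then \eqref{eq:centraliser} gives $\p^{y_s}=k\fa$ for
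some $k\in K$. As $y\in\p^y\subseteq\p^{y_s}$ and $k\fa$ is abelian, we
have $\p^y=k\fa$. The commuting tuples with first entry $y$ thus form the
set $\{y\}\times(k\fa)^{r-1}$, which lies in $\T_r$. Such $y$ form a
nonempty open subset of $\p$. So the first projection $\T_r\to\p$ is
dominant, with general fibre of dimension $(r-1)\ell$.
\end{proof}

\begin{theorem}\label{thm:full}
Suppose that $\Sigma$ is irreducible. Let $Z$ be an irreducible component
of $C_r(\p)$, and let $c$ be the largest value of $c(x_1)$ for
$(x_1,\ldots,x_r)\in Z$. Then
\[
 \dim Z\le\Bigl(1-\frac c\ell\Bigr)L+\frac c\ell\,S\le\max\{L,S\}.
\]
If $\dim Z=\max\{L,S\}$, then either $Z=\T_r$ or $Z$ is an irreducible
component of $C_r(\N(\p))$.
\end{theorem}

\begin{proof}
Inserting Lemma~\ref{lem:trace} into \eqref{eq:basic}, we obtain
\[
 \dim Z\le\frac r2\,(D+c)-\frac{r-2}2\cdot\frac c\ell\,(D-\ell)
 =\Bigl(1-\frac c\ell\Bigr)L+\frac c\ell\,S.
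\]
Suppose that $0<c<\ell$. For $r\ge3$ this inequality is strict, by
Lemma~\ref{lem:trace}. For $r=2$ its right side is $D+c<S$. In both cases
$\dim Z<\max\{L,S\}$.

If $c=\ell$, then a nonempty open subset of $Z$ lies in $\T_r$ by
Lemma~\ref{lem:cartan}, so $Z=\T_r$. If $c=0$, then $Y\subseteq\N(\p)$.
By \eqref{eq:span}, $Z$ is then contained in $C_r(\N(\p))$, and hence is
one of its components.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{B(ii)}]
By \ref{F1}, Theorem~\ref{thm:full} applies, with $L=rd$ and
$S=2d+(r-1)\ell$. It gives $\dim C_r(\p)\le\max\{L,S\}$. The closed
irreducible subvarieties $(\pp)^r$, $(\pmns)^r$ and $\T_r$ have
dimensions $L$, $L$ and $S$. So equality holds, and those of the three
which reach the maximum are components.

Conversely, let $Z\ne\T_r$ be a component of dimension $\max\{L,S\}$. By
Theorem~\ref{thm:full} it is a component of $C_r(\N(\p))$. Theorem~B(i)
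then gives $\dim Z=L\ge S$. This forces $r\ge3$, so $Z$ is $(\pp)^r$ or
$(\pmns)^r$, again by Theorem~B(i).
\end{proof}

\section{Examples and comparison with earlier bounds}\label{sec:examples}

We close by comparing the two proofs numerically and by illustrating the
range of Theorem~\ref{thm:full}.

\begin{remark}
With $\delta=D-c-m$, the last line of \eqref{eq:basic} equals
$D+(r-1)c+\frac{r-2}2\delta$. This is the number which bounds a
$\p$-Levi family in \cite[Proposition~6.5]{Pattanayak}.
Lemma~\ref{lem:tangent} reaches it without constructing these families,
and contains the nilpotent bound as the case $c=0$.
Lemma~\ref{lem:trace} takes the place of the Hermitian codimension
estimate and its equality analysis
\cite[Lemmas~6.10 and~6.12]{Pattanayak}. No exceptional pair arises,
because we compare a component with a weighted mean of $L$ and $S$
rather than with $L$ alone.
\end{remark}

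\begin{example}
If $\Sigma$ is irreducible and $(r-2)D\le2(r-1)\ell$, then $L\le S$.
Theorem~\ref{thm:full} and Lemma~\ref{lem:cartan} then give
$\dim C_r(\p)=D+(r-1)\ell$, whether or not the pair is Hermitian. For
instance, the pair $(G_2,\mathfrak{sl}_2\oplus\mathfrak{sl}_2)$ has $D=8$
and $\ell=2$, so $\dim C_3(\p)=12$.
\end{example}

\begin{example}
The irreducibility of $\Sigma$ cannot be dropped. By Theorem~B, the pairs
$(\mathfrak{sl}_2,\mathfrak{gl}_1)$ and
$(\mathfrak{sl}_3,\mathfrak{gl}_2)$ have $\dim C_4(\p)=5$ and $8$,
respectively. Their direct sum has $\dim C_4(\p)=13$, although $D=6$,
$\ell=2$ and $L=S=12$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Bourbaki}
N.~Bourbaki,
\emph{Groupes et alg\`ebres de Lie, Chapitres 4, 5 et 6},
Hermann, Paris, 1968.

\bibitem{Bulois}
M.~Bulois,
\emph{Composantes irr\'eductibles de la vari\'et\'e commutante nilpotente
d'une alg\`ebre de Lie sym\'etrique semi-simple},
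Ann. Inst. Fourier \textbf{59} (2009), 37--80; arXiv:0710.4464.

\bibitem{Helgason}
S.~Helgason,
\emph{Differential geometry, Lie groups, and symmetric spaces},
Academic Press, New York, 1978.

\bibitem{KostantRallis}
B.~Kostant and S.~Rallis,
\emph{Orbits and representations associated with symmetric spaces},
Amer. J. Math. \textbf{93} (1971), 753--809.

\bibitem{LNS}
P.~D.~Levy, N.~V.~Ngo and K.~\v{S}ivic,
\emph{Commuting varieties and cohomological complexity theory},
arXiv:2105.07918.

\bibitem{Panyushev}
D.~I.~Panyushev,
\emph{The Jacobian modules of a representation of a Lie algebra and
geometry of commuting varieties},
Compositio Math. \textbf{94} (1994), 181--199.

\bibitem{Pattanayak}
S.~Pattanayak,
\emph{Dimensions and maximal-dimensional components of higher commuting
varieties of symmetric pairs},
arXiv:2610.17737 (2026).

\bibitem{Premet}
A.~Premet,
\emph{Nilpotent commuting varieties of reductive Lie algebras},
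Invent. Math. \textbf{154} (2003), 653--683.

\bibitem{Richardson}
R.~W.~Richardson,
\emph{Commuting varieties of semisimple Lie algebras and algebraic
groups},
Compositio Math. \textbf{38} (1979), 311--327.

\bibitem{SabourinYu}
H.~Sabourin and R.~W.~T.~Yu,
\emph{On the irreducibility of the commuting variety of a symmetric pair
associated to a parabolic subalgebra with abelian unipotent radical},
arXiv:math/0407354.

\bibitem{Vinberg}
\`E.~B.~Vinberg,
\emph{The Weyl group of a graded Lie algebra},
Math. USSR-Izv. \textbf{10} (1976), 463--495.

\end{thebibliography}

\end{document}
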